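\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[A short proof of Rauzy's obstruction]{A short proof of Rauzy's
obstruction to a Higman embedding theorem for residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rauzy showed that a finitely generated residually finite group with solvable
word problem need not be a subgroup of any finitely presented residually
finite group. We give a short proof of this theorem, which assumes only that
the halting problem is undecidable. The example is a central quotient of a
group generated by three $3\times3$ matrices, and the set of relations is
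given by a single formula. We also recover Rauzy's results that such a group
can fail to be effectively residually finite, and can have a depth function
that outgrows every recursive function.
\end{abstract}

\maketitle

\section*{Introduction}

By McKinsey's algorithm \cite{McKinsey}, the word problem is solvable in every
finitely generated subgroup of a finitely presented residually finite group.
The recursively presented residually finite groups with unsolvable word problem
found by Meskin \cite{Meskin} and Dyson \cite{Dyson} therefore show that
Higman's embedding theorem does not hold within the class of residually finite
groups. Kharlampovich, Myasnikov and Sapir \cite{KMS} asked whether the word
problem accounts for every such failure. Rauzy \cite{Rauzy} proved that it does
not.

\begin{thm}[Rauzy]\label{thm:embed}
Some finitely generated residually finite group has solvable word problem and
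is not isomorphic to a subgroup of any finitely presented residually finite
group.
\end{thm}

As in \cite{Rauzy}, a finitely generated group $G$ is said to be
\emph{effectively residually finite} if, from any word $w$ that is non-trivial
in $G$, one can compute a finite group $F$ and a morphism $\varphi\colon G\to F$
with $\varphi(w)\neq1$. Rauzy's result has the following sharper form.

\begin{thm}[Rauzy]\label{thm:main}
Some finitely generated group with solvable word problem is residually finite
without being effectively residually finite.
\end{thm}

Theorem \ref{thm:main} implies Theorem \ref{thm:embed} by McKinsey's argument,
which we recall.

\begin{fact}\label{fact}
If $\Gamma$ is finitely presented and residually finite, then all its finitely
generated subgroups are effectively residually finite.
\end{fact}

\begin{proof}
Let $G\leq\Gamma$ be finitely generated, and fix words in the generators of
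$\Gamma$ for the generators of $G$. Given a word $w\neq1$ in $G$, run through
all maps from the generators of $\Gamma$ to finite groups, until one is found
that kills the finitely many relators and does not kill $w$. The search ends
because $\Gamma$ is residually finite. Restrict the resulting morphism to $G$.
\end{proof}

The proof of Theorem \ref{thm:main} in \cite{Rauzy} has two parts. It is first
reduced to a question about subsets of $\Z$, using Dyson's results \cite{Dyson}
on the word problem and residual finiteness in amalgams of two lamplighter
groups. A suitable subset is then built in stages, from balls for a profinite
metric that are added as Turing machines run. Another proof of Theorem
\ref{thm:embed} is due to Darbinyan \cite{Darbinyan}. He deduces it from more
precise results on the depth functions of a family of solvable subgroups of
iterated wreath products.

We keep Rauzy's plan, including his use of halting times, and simplify both
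parts. The amalgams are replaced by central quotients of a matrix group. No
normal form theorem is then needed: the word problem is solved by multiplying
matrices, and residual finiteness is proved by reading exponents modulo $N$.
The construction in stages is replaced by the formula (\ref{eq:set}), in which
each machine contributes at most one integer.

The matrix group is a standard variant of a centre-by-metabelian group of Hall
\cite{Hall54}, and the idea of storing information in its centre is not new.
Meskin's example is a quotient of Hall's group. Bartholdi, Pernak and Rauzy
\cite{BPR} encode the halting problem in the central relations of a residually
nilpotent quotient of it. Vandeputte \cite{Vandeputte} characterizes residual
finiteness of quotients with cyclic centre by a periodicity condition, and
arranges his relations by $3$-adic valuation, much as we arrange ours by
$2$-adic valuation.

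Section \ref{sec:groups} attaches a group to each subset of $\Z$. Section
\ref{sec:set} chooses the subset and completes the proof of Theorem
\ref{thm:main}. Section \ref{sec:depth} treats the depth function. We write
$[u,v]=uvu^{-1}v^{-1}$.

\section{Hall's groups}\label{sec:groups}

Let $R=\mathbb{F}_{2}[x,x^{-1}]$, and let $E_{ij}$ denote the $3\times3$ matrix
units. Let $H$ be the subgroup of $\mathrm{GL}_{3}(R)$ generated by
\[
t=\begin{pmatrix}1&0&0\\0&x&0\\0&0&1\end{pmatrix},\qquad
a=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
For $m\in\Z$ we have $t^{m}bt^{-m}=I+x^{m}E_{23}$, and so
\[
c_{m}:=[a,t^{m}bt^{-m}]=I+x^{m}E_{13}.
\]
Every element of $H$ is upper triangular with diagonal of the form
$(1,x^{k},1)$, hence commutes with $E_{13}$. Thus the $c_{m}$ are central in
$H$. For $\A\subseteq\Z$, they give a central subgroup
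\begin{equation}\label{eq:C}
C_{\A}=\langle c_{m}:m\in\A\rangle
=\{I+hE_{13}:\text{all exponents occurring in $h\in R$ lie in }\A\},
\end{equation}
and we put $G(\A)=H/C_{\A}$. We use the same names for elements of $H$ and for
their images in $G(\A)$.

Call $\A$ \emph{closed} if for each $m\notin\A$ there is $N\geq1$ such that
$m+N\Z$ is disjoint from $\A$. This is closedness in the profinite topology of
$\Z$, the condition that also appears in \cite{Dyson,Rauzy}.

\begin{prop}\label{prop:main}
For every $\A\subseteq\Z$, the following hold.
\begin{enumerate}
\item If $\A$ is recursive, then $G(\A)$ has solvable word problem.
\item If $\A$ is closed, then $G(\A)$ is residually finite.
\item If a morphism $\varphi$ from $G(\A)$ to a group of finite order $N$
satisfies $\varphi(c_{m})\neq1$, then $m+N\Z$ is disjoint from $\A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given a word in $t,a,b$, multiply the matrices and use (\ref{eq:C}) to test
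whether the product lies in $C_{\A}$.

(2) For $N\geq1$, the ring $R_{N}=R/(x^{N}-1)$ is finite, with basis
$1,x,\dots,x^{N-1}$, and the map $R\to R_{N}$ reduces exponents modulo $N$. Let
$\pi_{N}\colon H\to\mathrm{GL}_{3}(R_{N})$ be the induced morphism. Then
$\pi_{N}(H)/\pi_{N}(C_{\A})$ is a finite quotient of $G(\A)$. It is therefore
enough to find, for each $g\in H\setminus C_{\A}$, an $N$ such that
$\pi_{N}(g)\notin\pi_{N}(C_{\A})$.

By (\ref{eq:C}), some monomial $x^{m}$ occurs in some entry $(i,j)$ of $g-I$,
where either $(i,j)\neq(1,3)$ or $m\notin\A$. If $(i,j)=(1,3)$, choose $N$ so
that $m+N\Z$ is disjoint from $\A$; otherwise start with $N=1$. Replacing $N$
by a large multiple, we may also assume that the exponents occurring in this
entry are distinct modulo $N$. Then $x^{m}$ has coefficient $1$ in the entry
$(i,j)$ of $\pi_{N}(g)-I$. It has coefficient $0$ in the entry $(i,j)$ of
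$\pi_{N}(c)-I$ for every $c\in C_{\A}$. Hence
$\pi_{N}(g)\notin\pi_{N}(C_{\A})$.

(3) Since $\varphi(t)^{N}=1$, the commutator defining $c_{m}$ gives
$\varphi(c_{m+kN})=\varphi(c_{m})\neq1$ for all $k\in\Z$. Thus $c_{m+kN}\neq1$
in $G(\A)$, and $m+kN\notin\A$.
\end{proof}

\section{A subset of $\Z$}\label{sec:set}

List the two-symbol Turing machines effectively as $M_{0},M_{1},\dots$, in
order of their number of states. Let $T(n)$ be the number of steps after which
$M_{n}$ halts when started on a blank tape, with $T(n)=\infty$ if it never
does. No algorithm decides, given $n$, whether $T(n)$ is finite. From now on,
\begin{equation}\label{eq:set}
\A=\{0\}\cup\bigl\{\,2^{n}\bigl(1+2\cdot T(n)!\bigr):n\geq0,\ T(n)<\infty\,\bigr\}.
\end{equation}

\begin{lem}\label{lem:main}
The set $\A$ is recursive and closed, and contains no power of $2$. If
$1\leq N\leq T(n)<\infty$, then $2^{n}+N\Z$ meets $\A$.
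\end{lem}

\begin{proof}
Write a non-zero integer as $m=2^{n}q$ with $q$ odd. It belongs to $\A$ exactly
when $M_{n}$ halts and $q=1+2\cdot T(n)!$. This equality forces $T(n)<q$, so it
can be tested by running $M_{n}$ for $|q|$ steps. It also forces $q\geq3$. Thus
$\A$ is recursive and contains no power of $2$.

Suppose that $m\notin\A$, so that $m\neq0$ and $m=2^{n}q$ as above. For $j>n$,
all elements of $m+2^{j}\Z$ have $2$-adic valuation $n$. At most one element of
$\A$ has this valuation. As it differs from $m$, it lies outside $m+2^{j}\Z$
when $j$ is large. Thus $\A$ is closed.

Finally, if $1\leq N\leq T(n)<\infty$, then $N$ divides $T(n)!$, and the
element $2^{n}+2^{n+1}T(n)!$ of $\A$ lies in $2^{n}+N\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:main} and Proposition \ref{prop:main}, the group $G=G(\A)$ is
residually finite and has solvable word problem. Each $c_{2^{n}}$ is
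non-trivial in $G$, by (\ref{eq:C}), because $2^{n}\notin\A$. For any morphism
$\varphi$ from $G$ to a finite group $F$, Proposition \ref{prop:main}(3) and
the last assertion of the lemma give
\begin{equation}\label{eq:key}
\varphi(c_{2^{n}})\neq1\ \text{ and }\ T(n)<\infty
\quad\Longrightarrow\quad T(n)<|F|.
\end{equation}
If $G$ were effectively residually finite, we could compute from $n$ a morphism
$\varphi\colon G\to F$ with $F$ finite and $\varphi(c_{2^{n}})\neq1$. Running
$M_{n}$ for $|F|$ steps would then decide whether it halts, which is
impossible.
\end{proof}

By Fact \ref{fact}, the same group proves Theorem \ref{thm:embed}.

Two further properties of $G$ can be read off from the proof. First, $G$ is
residually a finite $2$-group. Indeed, $N$ can always be taken to be a power of
$2$ in the proof of Proposition \ref{prop:main}(2), and $\pi_{N}(H)$ is an
extension of a group of unitriangular matrices over $R_{N}$ by a cyclic group
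of order $N$. Second, $G$ is centre-by-metabelian, because commutators of
unitriangular matrices lie in $C_{\Z}$, which makes $H/C_{\Z}$
abelian-by-cyclic. There is no metabelian example: a finitely generated
metabelian group embeds in a finitely presented metabelian group
\cite{Baumslag}, and the latter is residually finite \cite{Hall59}.

\section{Growth of the depth function}\label{sec:depth}

The \emph{depth function} $\rho_{G}$ of Bou-Rabee \cite{BouRabee} sends $\ell$
to the least $k$ such that each non-trivial element of $G$ of length at most
$\ell$ survives in some quotient of order at most $k$. We measure length with
respect to $t,a,b$. Rauzy showed that the depth function of his example has no
recursive upper bound. For our group this is immediate from (\ref{eq:key}), and
a classical theorem of Rad\'o \cite{Rado} gives slightly more. Let $S(q)$ be
the largest finite value of $T(n)$ among the machines with $q$ states. Rad\'o's
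theorem says that, for each recursive function $g$, one has $S(q)>g(q)$ for all
large $q$.

\begin{prop}
Let $G=G(\A)$, with $\A$ as in (\ref{eq:set}). No recursive function bounds
$\rho_{G}$ from above. In fact, for each recursive function $f$, one has
$\rho_{G}(\ell)>f(\ell)$ for all large $\ell$.
\end{prop}

\begin{proof}
The element $c_{2^{n}}$ is non-trivial and has length at most $2^{n+2}+4$. By
(\ref{eq:key}),
\[
\rho_{G}(2^{n+2}+4)>T(n)\qquad\text{whenever }T(n)<\infty.
\]
A recursive upper bound for $\rho_{G}$ would therefore solve the halting
problem.

For the second claim, put $\ell_{q}=2^{n+2}+4$, where $n$ is the last index of
a machine with $q$ states. The sequence $(\ell_{q})$ is recursive and strictly
increasing, and $\rho_{G}(\ell_{q})>S(q)$ because $\rho_{G}$ is non-decreasing.
Apply Rad\'o's theorem to $g(q)=\max\{f(\ell):\ell\leq\ell_{q+1}\}$. For large
$q$ and $\ell_{q}\leq\ell\leq\ell_{q+1}$, it gives
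$\rho_{G}(\ell)>S(q)>f(\ell)$.
\end{proof}

\end{document}
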